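\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Sub}{\textnormal{\textsc{Sub}}}
\newcommand{\WSub}{\textnormal{\textsc{WSub}}}
\newcommand{\PSub}{\oplus\WSub}
\newcommand{\mup}{\mu_{\oplus}}

\title{Finding Weighted Subgraphs and Counting Them modulo $2$:\\ A Classification for All Pattern Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class of graphs $\calH$, an instance of $\WSub(\calH)$ consists of a pattern $H\in\calH$, a host graph with unary weights on its vertices and edges, and a budget. The task is to decide whether some copy of $H$ in the host stays within the budget. The problem $\PSub(\calH)$ asks for the parity of the number of such copies.

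Jansen and Marx (SODA 2015) conjectured that a class of patterns is easy to find exactly if its members are a few vertices away from being matchings. Hardness theorems of this kind are known for hereditary classes and for trees. For weighted hosts, we prove one with no structural assumption on the patterns.

We introduce a refinement $\mu$ of the matching-split number. Every pattern $H$ can be found in randomised time $N^{O(\mu(H)+1)}$ on inputs of length $N$, and every $n$-vertex pattern $H$ encodes satisfiability of formulas of length $\mu(H)^{\Omega(1)}/\log n$. Assuming that 3-SAT needs circuits of size $2^{t^{\Omega(1)}}$ on formulas of length $t$, it follows that $\WSub(\calH)$ is NP-hard under non-uniform reductions if and only if $\mu$ is polynomially large in $\calH$, and that it has a quasi-polynomial algorithm if and only if $\mu$ is polylogarithmic. We prove the same classification for $\PSub(\calH)$ with a second invariant, which can be exponentially larger than $\mu$.
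\end{abstract}

\section{Introduction}

Many of the basic problems of combinatorial optimisation ask for a cheapest copy of a \emph{pattern} graph $H$ in a weighted \emph{host} graph $G$. If $H$ is a cycle, this is the travelling salesperson problem. If $H$ is complete, it is the clique problem. If $H$ is a matching, the problem can be solved in polynomial time. Which patterns behave like matchings, and which behave like cycles and cliques?

The question is usually posed for a class $\calH$ of patterns. For exact counting it has a complete answer. Curticapean and Marx~\cite{CM14} showed that, under standard assumptions, copies of patterns from a recursively enumerable class can be counted in polynomial time only if the class has bounded vertex-cover number. Curticapean~\cite{Cur24} later obtained $\#$P-hardness results for such problems.

Much less is known about the decision problem $\Sub(\calH)$, which asks whether $G$ contains a copy of $H\in\calH$. Parameterised hardness cannot locate the boundary of polynomial time here, since paths and triangle packings are NP-hard to find and yet fixed-parameter tractable (FPT)~\cite{AYZ95}. One needs NP-hardness reductions that work for whichever patterns the class happens to contain.

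\subsection{Decision and Counting Modulo 2}

A \emph{splitting set} of $H$ is a set $S$ of vertices such that $H-S$ has maximum degree at most $1$. The least size of such a set is the \emph{matching-split number} of $H$, and classes in which it is bounded are \emph{matching splittable}.

This invariant governs the known classifications. Kirkpatrick and Hell~\cite{KH83} proved that packing copies of a fixed connected graph is NP-hard as soon as the graph has three vertices. Papadimitriou and Yannakakis~\cite{PY82} proved NP-hardness for sequences of trees whose matching-split number grows polynomially. Jansen and Marx~\cite{JM15} gave a randomised polynomial-time algorithm for all matching-splittable classes, and proved NP-hardness for all other \emph{hereditary} classes.

The same invariant appears in counting modulo $2$. Curticapean, Dell and Husfeldt~\cite{CDH21} computed the parity of the number of copies in polynomial time for matching-splittable classes, and conjectured that no other class is FPT. Goldberg and Roth~\cite{GR23} proved this for hereditary classes and for classes of trees. They also record a conjecture of Jansen and Marx~\cite[Conjecture~3]{GR23}, by which $\Sub(\calH)$ is polynomial-time solvable only for matching-splittable $\calH$, hereditary or not. As they point out, the two conjectures would give decision and parity a common criterion.

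The second conjecture has to be read quantitatively. The graphs consisting of a $k$-vertex path and $2^k$ isolated vertices do not form a matching-splittable class, but colour-coding~\cite{AYZ95} finds them in polynomial time. As in~\cite{PY82}, what matters is how far a pattern is from a matching \emph{relative to its size}.

\subsection{Our Contributions}

We settle this quantitative question for weighted hosts. An instance of $\WSub(\calH)$ consists of $H\in\calH$, a graph $G$ with integer weights on its vertices and edges, and an integer $b$. All numbers are written in unary. The question is whether $G$ has a subgraph that is isomorphic to $H$ and has total weight at most $b$. The problem $\PSub(\calH)$ asks for the number of these subgraphs modulo $2$.

The matching-split number alone does not determine the complexity of these problems. It also matters in how many ways the matching is attached to the splitting set.

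\begin{definition}[Types, $\mu$ and $\mup$]\label{def:mu}
Let $S\subseteq V(H)$. The \emph{type} of a vertex $v\notin S$ is $N(v)\cap S$. The \emph{edge type} of a two-vertex component of $H-S$ is the unordered pair of the types of its vertices. A type is \emph{repeated} if at least two isolated vertices of $H-S$ have it. Write $e(S)$ for the number of distinct edge types and $r(S)$ for the number of repeated types. Define
\[
\mu(H)=\min_S\bigl(|S|+e(S)\bigr),\qquad
\mup(H)=\min_S\bigl(|S|+e(S)+r(S)\bigr),
\]
where $S$ ranges over the splitting sets of $H$.
\end{definition}

Both invariants are bounded exactly in the matching-splittable classes. The following upper bounds are adaptations of the algorithms in~\cite{JM15,CDH21}.

\begin{theorem}\label{thm:alg}
On inputs of length $N$ with pattern $H$, the problem $\WSub$ can be solved in randomised time $N^{O(\mu(H)+1)}$, and $\PSub$ can be solved in deterministic time $N^{O(\mup(H)^2+1)}$.
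\end{theorem}

Our main result is a converse that holds for every single pattern.

\begin{theorem}\label{thm:hard}
There is a constant $c$ such that the following holds for every graph $H$ with $n\ge2$ vertices and every $t\ge2$. If $\mu(H)\ge(t\log n)^c$, then satisfiability of 3-CNF formulas of length at most $t$ is decided by a circuit of size $n^c$ with oracle gates for $\WSub(\{H\})$. If $\mup(H)\ge(t\log n)^c$, then the same is true with oracle gates for $\PSub(\{H\})$.
\end{theorem}

Since we allow arbitrary classes, NP-hardness refers to non-uniform Turing reductions throughout. Only the negative statements in our classification need an assumption.

\begin{hypothesis}\label{hyp}
There is $\delta>0$ such that, for all large $t$, no circuit of size $2^{t^\delta}$ decides satisfiability of 3-CNF formulas of length at most $t$.
\end{hypothesis}

The recently announced refutations of the Exponential Time Hypothesis~\cite{Cla26,Ope26} give only slightly subexponential algorithms (see~\cite{SH26}), so they do not affect Hypothesis~\ref{hyp}.

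An invariant $\nu$ is \emph{polynomially large} in $\calH$ if there is $\varepsilon>0$ such that, for all large $m$, some $H\in\calH$ has at most $m$ vertices and satisfies $\nu(H)\ge m^\varepsilon$. It is \emph{polylogarithmic} in $\calH$ if $\nu(H)=O((\log|V(H)|)^a)$ on $\calH$ for some $a$.

\begin{theorem}\label{thm:main}
Let $\calH$ be any class of graphs, and assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item $\WSub(\calH)$ is NP-hard if and only if $\mu$ is polynomially large in $\calH$.
\item $\WSub(\calH)$ can be solved in randomised quasi-polynomial time if and only if $\mu$ is polylogarithmic in $\calH$.
\end{enumerate}
Both statements also hold for $\PSub(\calH)$, with $\mup$ in place of $\mu$. The ``if'' directions are unconditional.
\end{theorem}

For sparse patterns, the criterion is the one that the conjectures suggest. Suppose that no graph in $\calH$ contains $K_{d,d}$, for some fixed $d$. This covers forests, planar graphs and every class of bounded degeneracy. Only $O(s^d)$ types can then occur over a set of $s$ vertices, so $\mu$ and $\mup$ are polynomially bounded in the matching-split number. Theorem~\ref{thm:main} therefore holds for both problems with the matching-split number as the invariant.

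In general, decision and parity have different criteria. Take a set $S$ of $s$ vertices and add, for each $A\subseteq S$, two vertices with neighbourhood $A$. Then $\mu\le s$. On the other hand, every splitting set either meets such a pair or leaves it as two isolated vertices of type $A$, so $\mup\ge2^s$. These patterns can be found in quasi-polynomial time, but their parity problem is NP-hard.

We stress that our hardness proofs use the weights. The results of~\cite{KH83,PY82,JM15} hold for unweighted hosts, and we do not know whether Theorem~\ref{thm:hard} does.

The main difficulty with an arbitrary pattern is that it may embed into a gadget in unintended ways. We exclude these by a simple observation. Give each host vertex $v$ an intended degree $\lambda(v)$. For a copy $F$ of $H$, the quantity
\[
\sum_{v\in V(F)}(\deg_F(v)-\lambda(v))^2
\]
looks quadratic in $F$, but its quadratic part $\sum_v\deg_F(v)^2$ is the same for all copies. Weights can therefore prescribe the degree of every vertex that is used. Combining many equations into one sum of squares is a familiar device, see for example~\cite{ALW14}. Here it is the isomorphism type that makes the sum linear. Our structural analysis then shows that, apart from a few special cases, prescribed degrees suffice to build an NP-hard problem into any pattern of large matching-split number.

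\subsection*{Organisation of the Paper}

Section~\ref{sec:prelims} collects the conditions that weights can impose, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. The proof of Theorem~\ref{thm:hard} distinguishes three cases. Section~\ref{sec:high} treats patterns with many vertices of high degree. If there are few such vertices, we remove them, and Section~\ref{sec:low} treats the case in which the remainder is far from a matching. Section~\ref{sec:types} treats the case in which it is close to a matching but has many types. Section~\ref{sec:collect} proves Theorems~\ref{thm:hard} and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, $n$ denotes $|V(H)|$, and logarithms are binary. A \emph{copy} of $H$ in $G$ is a subgraph $F\cong H$ of $G$. We say that $F$ \emph{uses} its vertices and edges. For $X\subseteq V(G)$, we write $\deg_{F,X}(v)$ for the number of neighbours of $v$ in $F$ that belong to $X$. A connected component is \emph{large} if it has at least three vertices.

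\subsection{Source Problems}

We reduce from the following finite list of NP-complete problems.
\begin{itemize}
\item \textsc{3-Colouring}, \textsc{Hamiltonian Path}, \textsc{Balanced Biclique} (does a bipartite graph contain $K_{k,k}$?), and \textsc{3-Dimensional Matching} (does a subset of $[k]^3$ contain $k$ triples that pairwise differ in every coordinate?)~\cite{GJ79}.
\item \textsc{$(2,1)$-SAT}, in which every variable has exactly two positive occurrences and one negative occurrence. Any formula can be brought into this form: give each occurrence its own variable, link the new variables of an old one by a cycle of implications, and flip signs where needed.
\item \textsc{$J$-Factor}, for each connected graph $J$ with $3\le|V(J)|\le9^{20}$. It asks for a spanning subgraph that consists of disjoint copies of $J$~\cite{KH83}.
\end{itemize}

Throughout, $t$ exceeds a sufficiently large absolute constant. We say that $H$ is \emph{$t$-hard} if our constructions turn the instances of size at most $t$ of one of these problems into equivalent instances of $\WSub(\{H\})$. Each construction makes some choices that depend only on $H$ and $t$, and these are supplied as advice. Given the advice, it runs in time $(nt)^{O(1)}$, with an absolute exponent.

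\subsection{Imposing Conditions by Weights}

A function on the subgraphs of $G$ is \emph{affine} if it is an integer constant plus the total weight under some integer weighting of the vertices and edges.

Our reductions narrow down the copies of $H$ in a bounded number of rounds. In round $i$ we name an affine function $p_i$, called a \emph{penalty}, which has polynomially bounded coefficients and is non-negative on all copies that have survived so far. The copies with $p_i=0$ survive the round. If there are $\ell$ rounds and $B$ exceeds all values $|p_i(F)|$, then a copy $F$ survives all rounds if and only if
\[
\sum_{i=1}^{\ell}B^{\ell-i}p_i(F)\le0,
\]
because the first non-zero term is positive and dominates the others. So the surviving copies are precisely the solutions of an instance of $\WSub$ of polynomial size.

\begin{lemma}\label{lem:pen}
Each of the following conditions can be imposed by a penalty.
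\begin{enumerate}
\item[\textup{(P1)}] Certain vertices and edges are used, and, for each vertex $v$, certain edges at $v$ are used whenever $v$ is.
\item[\textup{(P2)}] For a given $X\subseteq V(G)$ and a given integer $D$, a used vertex has degree at least $D$ in the copy if and only if it lies in $X$.
\item[\textup{(P3)}] For given $X\subseteq V(G)$, $\lambda\colon V(G)\to\{0,\dots,n\}$ and $q$, every used vertex $v$ has $\deg_{F,X}(v)=\lambda(v)$, and $\sum_v\deg_{F,X}(v)^2=q$. Here we require that $\sum_v\deg_{F,X}(v)^2\le q$ for all copies that have survived so far.
\end{enumerate}
In particular, we can always prescribe the degree of every used vertex.
\end{lemma}

\begin{proof}
For (P1), sum the functions $1-[z\text{ is used}]$ and $[v\text{ is used}]-[e\text{ is used}]$ over the relevant vertices or edges $z$ and incidences $v\in e$.

For (P2), put $\psi(v)=2\deg_F(v)-2D+1$, which is never zero, and take
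\[
\sum_{v\in V(F)}\max(\psi(v),0)-\sum_{v\in V(F)\cap X}\psi(v).
\]
The first sum is the same for all copies, and the second is affine.

For (P3), take the affine function $q-\sum_{v\in V(F)}\bigl(2\lambda(v)\deg_{F,X}(v)-\lambda(v)^2\bigr)$. It equals
\[
\Bigl(q-\sum_{v\in V(F)}\deg_{F,X}(v)^2\Bigr)+\sum_{v\in V(F)}\bigl(\deg_{F,X}(v)-\lambda(v)\bigr)^2 .
\]
The last claim is the case $X=V(G)$ and $q=\sum_v\deg_H(v)^2$.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $H'$ be obtained from $H$ by deleting some components, or by deleting all vertices of degree at least $D$. If $H'$ is $t$-hard, then so is $H$.
\end{lemma}

\begin{proof}
Let $G'$ be a host for $H'$. In the first case, add the deleted components to $G'$ and require by (P1) that all their vertices and edges are used. In the second case, add a clique $X$ with one vertex for each deleted vertex, join it completely to $G'$, and impose (P2). In both cases, every surviving copy of $H$ restricts to a copy of $H'$ in $G'$, and every copy of $H'$ arises in this way. Give the new vertices and edges weight zero, and then add a sufficiently large multiple of the penalty to the weight function.
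\end{proof}

\section{The Algorithms}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
All copies have the same numbers of vertices and of edges, so we may assume that the weights are non-negative. We may also assume that $|V(G)|\ge n$. An optimal splitting set $S$ can be found within the time bound by trying sets in order of size.

\emph{Decision.} For each embedding $\varphi$ of $H[S]$ into $G$, we build an auxiliary multigraph on $V(G)\setminus\varphi(S)$ and some extra nodes. Each isolated vertex $v$ of $H-S$ gets an extra node, joined to the host vertices that are adjacent to all of $\varphi(N(v))$. A further $|V(G)|-n$ extra nodes are joined to all of $V(G)\setminus\varphi(S)$, and absorb the unused vertices. For each edge type, and each way of placing a component of that type on an edge of $G-\varphi(S)$, we add an edge coloured by the type. Every auxiliary edge carries the weight of the host vertices and edges that it contributes.

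The copies extending $\varphi$ come from the perfect matchings that have a prescribed number of edges of each colour. Mark each colour by a variable, and the weight by one more variable. The existence of such a matching of a given weight is then decided, with high probability, by one coefficient of the Pfaffian of a randomly instantiated Tutte matrix~\cite{MVV87}. Interpolation yields this coefficient in time $N^{O(e(S)+1)}$.

\emph{Parity.} To count every copy once, we pass to a splitting set that is invariant under automorphisms, as in~\cite{CDH21}. Let $s=|S|$, and let $U\subseteq S$ be the set of vertices of degree at least $s+2$. Let $R$ consist of $U$ and the large components of $H-U$. The components of $H-U$ that meet $S$ have $O(s^2)$ vertices in total. All others are components of $H-S$ and have the same types with respect to $R$ as with respect to $S$. So $R$ is an invariant splitting set with $|R|+e(R)+r(R)=O(\mup(H)^2)$.

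Every copy $F$ thus has a well-defined set $R_F$ corresponding to $R$. The \emph{outline} of $F$ consists of the subgraph $F[R_F]$ and the number of components of $F-R_F$ of each type and of each edge type. We list the distinct possible outlines by running through the embeddings of $H[R]$. For a fixed outline, we have to count the ways of choosing disjoint vertices and edges of the required types. We regard the unused host vertices as one more type, which contributes no weight.

We use an auxiliary multigraph again, with edge types treated as before and with one auxiliary edge for each distinct subgraph that a component can contribute. For a vertex type that is required $m$ times, we add one extra node if $m$ is odd. If $m\ge2$, we also join every two eligible host vertices by an edge of a new colour, and ask for $\lfloor m/2\rfloor$ edges of this colour. The complete graph on $m$ vertices has an odd number of matchings of size $\lfloor m/2\rfloor$. Hence each copy with the given outline corresponds to an odd number of perfect matchings. Modulo $2$, the generating polynomial of the perfect matchings is a Pfaffian. It has at most $e(R)+r(R)+2$ variables, and we interpolate it over an extension field of $\mathbb F_2$.
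\end{proof}

\section{Patterns with Many Vertices of High Degree}\label{sec:high}

We show that a pattern with many vertices of high degree has either a dense part or many disjoint substructures that we call tripods. Both lead to hardness.

\subsection{Dense Parts}

\begin{lemma}\label{lem:dense}
Let $W\subseteq V(H)$ be non-empty. Suppose that $H[W]$ has average degree at least $t^5$, and that every vertex of $W$ has at least $t$ neighbours outside $W$. Then $H$ is $t$-hard.
\end{lemma}

\begin{proof}
Suppose first that $H$ contains $K_{t,t}$. Given a bipartite graph $J$ and $k\le t$, let $G$ be the complete graph on $V(J)$ and $n-2k$ further vertices. Require that the further vertices are used. A surviving copy $F$ uses exactly $2k$ vertices of $J$, so $k^2-|E(F)\cap E(J)|$ is a penalty. It vanishes on some copy if and only if $J$ contains $K_{k,k}$.

Now suppose that $H$ does not contain $K_{t,t}$. Put $V_0=V(H)\setminus W$ and $\calT=\{N(w)\cap V_0:w\in W\}$. A \emph{placement} is a graph $F\cong H$ with $V_0\subseteq V(F)$ in which each of the other vertices, called \emph{inner}, has its neighbourhood within $V_0$ in $\calT$. For example, $H$ is a placement. Let $m(F)\in\mathbb Z^{\calT}$ record how many inner vertices have each type. All entries are less than $t$, since the sets in $\calT$ have at least $t$ elements.

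Let $e^*$ be the largest number of edges between inner vertices in any placement. Among the placements attaining $e^*$, choose $F^*$ such that $m^*=m(F^*)$ has the largest Euclidean norm. At least $(t^5-t)|W|/2$ edges of $F^*$ join inner vertices of different types. Choose one representative of each occurring type at random. Each such edge joins two representatives with probability at least $t^{-2}$, so for some choice the representatives induce a graph $R$ of average degree at least $t^3-1$. Average degree $O(t^2)$ forces a subdivision of $K_t$~\cite{BT98}, so $R$ contains one. We identify the vertices of $R$ with their types.

Let $J$ be an instance of \textsc{3-Colouring} with at most $t$ vertices, and fix a subdivision of $J$ in $R$. On each of its paths, label one edge with ``$\ne$'' and the others with ``$=$''. Then $J$ is 3-colourable if and only if some map $V(R)\to[3]$ respects all labels.

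The host $G$ contains $V_0$ as a clique. For each $A\in V(R)$ it has $m^*_A-1$ \emph{fixed} vertices and three \emph{candidates} $(A,1),(A,2),(A,3)$, all with neighbourhood $A$ within $V_0$. Fixed vertices are adjacent to all other vertices outside $V_0$. Candidates $(A,i)$ and $(B,j)$ are adjacent if $AB\in E(R)$ and $(i,j)$ respects the label of $AB$, if there is one.

By (P1), we require that $V_0$ and the fixed vertices are used, and that each used vertex outside $V_0$ uses all its edges to $V_0$. The surviving copies are placements. We then apply three penalties in turn. The first is $e^*$ minus the number of used edges between inner vertices. After this round we have $\|m(F)\|\le\|m^*\|$, and so
\[
\|m^*\|^2-\langle m^*,m(F)\rangle\ \ge\ \tfrac12\|m(F)-m^*\|^2 .
\]
The left-hand side is our second penalty. It ensures that exactly one candidate of each type is used. The third penalty is $|E(R)|$ minus the number of used edges between candidates.

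The candidates in a surviving copy define a map that respects all labels. Conversely, given such a map, we obtain a surviving copy from $F^*$ by putting the representatives on the corresponding candidates.
\end{proof}

\subsection{Tripods}

For $U\subseteq V(H)$, let $q(U)=\sum_{v\in V(H)}|N(v)\cap U|^2$.

\begin{definition}[Clustered sets and tripods]
A set $U\subseteq V(H)$ is \emph{clustered} if there is an interval $I$ such that the degrees of all vertices of $U$ lie in $I$, and $U$ maximises $q$ among the sets of $|U|$ vertices with degrees in $I$.

A \emph{$U$-tripod} consists of a connected vertex set $P$, its \emph{body}, and three distinct vertices outside $P\cup U$, its \emph{feet}, such that $\emptyset\ne N(u)\cap U\subseteq P$ for each foot $u$.
\end{definition}

\begin{lemma}\label{lem:tripods}
Let $U$ be clustered. If $H$ has $27p^5t$ vertex-disjoint $U$-tripods whose bodies have at most $p$ vertices, then $H$ is $t$-hard.
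\end{lemma}

\begin{proof}
By the pigeon-hole principle, $t$ of the tripods agree in the following data: the size of the body, the number of body vertices in $U$, and, for $j\in[3]$, the number of neighbours that the $j$-th foot has in $U$ and whether its degree lies below, in or above $I$.

Let $M\subseteq[k]^3$ be an instance of \textsc{3-Dimensional Matching} with $k\le t$. Take $k$ of these tripods, with bodies $P_a$ and feet $u_a^1,u_a^2,u_a^3$ for $a\in[k]$. The host $G$ is a complete graph. Its vertices are those of $H-\bigcup_aP_a$, together with a fresh copy $P_\tau$ of $P_{\tau_1}$ for each $\tau=(\tau_1,\tau_2,\tau_3)\in M$. Each host vertex has an \emph{origin} in $H$, namely itself or the vertex that it copies.

By (P1), we require that all vertices of $H-\bigcup_aP_a$ are used. We also require that a used vertex of $P_\tau$ with origin $v$ uses its edges to the copies in $P_\tau$ of the neighbours of $v$, and that it uses its edge to $u^j_{\tau_j}$ whenever $v$ is adjacent to $u^j_{\tau_1}$. Bodies are connected, so each $P_\tau$ is used entirely or not at all. Counting vertices, we see that exactly $k$ of them are used.

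By two applications of (P2), we require that the degree of a used vertex lies below, in or above $I$ according as the degree of its origin does. Let $X$ be the set of host vertices with origin in $U$. A surviving copy $F$ uses exactly $|U|$ vertices of $X$, and their degrees lie in $I$. Since $F\cong H$ and $U$ is clustered, $\sum_v\deg_{F,X}(v)^2\le q(U)$. So we can impose (P3) with $q=q(U)$, where $\lambda(v)$ is the number of neighbours that the origin of $v$ has in $U$.

Suppose that a copy survives. Each used set $P_\tau$ gives the foot $u=u^j_{\tau_j}$ all of its $\lambda(u)\ge1$ neighbours in $X$. So the $k$ used triples pairwise differ in every coordinate. Conversely, given $k$ such triples $\tau$, map $P_{\tau_1}$ to $P_\tau$ and $u^j_{\tau_1}$ to $u^j_{\tau_j}$, and fix all other vertices. The image of $H$ satisfies all conditions.
\end{proof}

\subsection{Finding Dense Parts or Tripods}

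\begin{lemma}\label{lem:high}
Let $T=t^{37}$. If at least $T\log n$ vertices of $H$ have degree at least $2T^3$, then $H$ is $t$-hard.
\end{lemma}

\begin{proof}
There is $D\ge2T^3$ such that at least $T$ vertices have their degree in $I=[D,2D)$. Let $U$ be a set of $T$ such vertices that maximises $q$, so that $U$ is clustered. Put $r=4t^5$, and call a vertex outside $U$ \emph{heavy} if it has more than $r$ neighbours in $U$.

\medskip\noindent\textbf{Case 1. There are at least $T$ heavy vertices.}
Let $L$ consist of $T$ of them, and let $U'$ be a uniformly random subset of $U$. By the Chernoff bound, with positive probability every vertex of $L$ has at least $r/4$ neighbours in $U'$ and at least $r/4$ neighbours in $U\setminus U'$. Then $W=L\cup U'$ has at most $2T$ vertices and spans at least $Tr/4$ edges, so $H[W]$ has average degree at least $t^5$. Every vertex of $W$ has at least $\min(r/4,D-2T)\ge t$ neighbours outside $W$. Thus Lemma~\ref{lem:dense} applies.

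\medskip\noindent\textbf{Case 2. There are fewer than $T$ heavy vertices.}
Call a vertex outside $U$ \emph{good} if it is not heavy and any two of its neighbours in $U$ have more than $T$ common neighbours. At most $T+T^3/2$ vertices outside $U$ are not good. Hence every vertex of $U$ has at least $D/2$ good neighbours, and at least $TD/2$ edges join $U$ to good vertices.

We construct disjoint $U$-tripods greedily. Let $Y$ be the set of vertices in the tripods found so far, and suppose that $|Y|\le T/(8r)$. At most $2D|Y|$ good vertices lie in $Y$ or have a neighbour in $Y\cap U$, and they send at most $2D|Y|r\le TD/4$ edges to $U$. So some $v\in U$ has three good neighbours that are not of this kind. They will be the feet.

The feet have at most $3r$ neighbours in $U$, none of which lies in $Y$. For each such neighbour $w\ne v$, choose a common neighbour of $v$ and $w$ that is not in $Y$ and is not a foot. This is possible because the feet are good. The chosen vertices and the neighbours of the feet in $U$ form a connected body with at most $6r$ vertices.

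The process yields at least $T/(8r(6r+3))\ge27(6r)^5t$ tripods, so Lemma~\ref{lem:tripods} applies.
\end{proof}

\section{Patterns of Low Degree}\label{sec:low}

In a pattern of low degree we can find many parts that are far from each other. Tripods may be hard to come by, however, for instance in a regular graph of large girth. We therefore start with a second gadget, which uses the surroundings of a part to hold it together.

\subsection{Sites}

\begin{definition}[Sites]
Let $Q$ be a connected vertex set of $H$ with three distinguished vertices, its \emph{terminals}. An edge from a terminal to a vertex $x$ is \emph{tied} if $x\notin Q$, or if $x$ is not a terminal and its component in $H[Q]$ minus the terminals has a neighbour outside $Q$. We call $Q$ a \emph{site} if more than half of the edges at each terminal are tied.
\end{definition}

\begin{lemma}\label{lem:sites}
If $H$ has maximum degree less than $D$ and contains $D^3t$ sites at pairwise distance at least $3$, then $H$ is $t$-hard.
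\end{lemma}

\begin{proof}
There are $t$ sites in which the degree of the $j$-th terminal depends only on $j$. Given $M\subseteq[k]^3$ with $|M|\le t$, assign a different one of these sites, $Q_\tau$, to each $\tau\in M$.

To build $G$, add to $H$ a duplicate of each $H[Q_\tau]$, attached to the vertices outside $Q_\tau$ in the same way as the original. Then identify the duplicates of the $j$-th terminals of $Q_\tau$ and $Q_\sigma$ whenever $\tau_j=\sigma_j$. By Lemma~\ref{lem:pen} we can impose the following conditions.
\begin{enumerate}
\item All vertices and edges of $H-\bigcup_\tau Q_\tau$ are used.
\item If a vertex of some $Q_\tau$ or the duplicate of a non-terminal is used, then so are all its edges in $G$.
\item Every used vertex has the degree that its original has in $H$.
\end{enumerate}
By the second condition, each $Q_\tau$ is used entirely or not at all. In the latter case we say that $\tau$ is \emph{moved}.

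Let $\tau$ be moved, and let $x\notin Q_\tau$ be adjacent to $Q_\tau$ in $H$. Then $x$ is used, and it is adjacent to no other site. It can reach its prescribed degree only by using all its edges to the duplicate of $Q_\tau$. Together with the second condition, this shows that the duplicate of every tied edge is used. So $\tau$ accounts for more than half of the prescribed degree of each of its three duplicate terminals. The edges in question are different for different triples, and hence the moved triples pairwise differ in every coordinate.

Conversely, let some triples pairwise differ in every coordinate. Replacing their sites in $H$ by the duplicates gives a copy that satisfies the three conditions. Our last penalty is $k$ minus the number of moved triples.
\end{proof}

\subsection{Bounded Degree}

\begin{lemma}\label{lem:two}
If $H$ has maximum degree at most $2$ and its large components have at least $2t^3$ vertices in total, then $H$ is $t$-hard.
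\end{lemma}

\begin{proof}
Suppose that some component has more than $t$ vertices. By Lemma~\ref{lem:delete} we may assume that it is all of $H$. Given a graph $J$ with $k\le t$ vertices, let $G$ be a complete graph on $n$ vertices that contains $J$. For every copy $F$, the edges in $E(F)\cap E(J)$ form disjoint paths. So $k-1-|E(F)\cap E(J)|$ is a penalty, and it vanishes on some copy if and only if $J$ has a Hamiltonian path.

Otherwise, $t$ of the large components are isomorphic to one path or cycle $C$, which has $\ell$ vertices, say. By Lemma~\ref{lem:delete} we may keep as many of them as an instance requires and delete everything else. If $\ell\le6$, we reduce from \textsc{$C$-Factor}.

If $\ell\ge7$, we reduce from partitioning a graph $J$ on $3k\le t$ vertices into three-vertex paths. Keep $k$ copies of $C$. Add to $J$ a set of $k$ disjoint paths with $\ell-3$ vertices each, and require that they are used. Join one end of each new path to all vertices of $J$ if $C$ is a path, and both ends if $C$ is a cycle. Since $2(\ell-3)>\ell$, each component of a surviving copy contains exactly one new path, and its other three vertices form a path in $J$. Conversely, every partition of $J$ into such paths extends to a surviving copy.
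\end{proof}

\begin{lemma}\label{lem:eight}
If $H$ has maximum degree at most $8$ and its large components have at least $t^4$ vertices in total, then $H$ is $t$-hard.
\end{lemma}

\begin{proof}
Choose $\Omega(t^4)$ vertices in large components at pairwise distance at least $43$. We claim that each chosen vertex $v$ satisfies one of the following.
\begin{enumerate}
\item[(i)] The component of $v$ has at most $9^{20}$ vertices, all within distance $20$ of $v$.
\item[(ii)] There is a site within distance $20$ of $v$.
\item[(iii)] There is a path of three vertices of degree $2$ within distance $20$ of $v$.
\end{enumerate}
If (i) fails, then a shortest path with $20$ edges starts at $v$. If at most four of its $19$ inner vertices have degree at least $3$, then (iii) holds. Otherwise let $b_1,\dots,b_5$ be five such vertices, in order. Let $Q$ be the subpath from $b_1$ to $b_5$, with terminals $b_1,b_3,b_5$. The path is induced, so $b_2$ and $b_4$ have neighbours outside $Q$. Hence all edges at the terminals are tied, and (ii) holds.

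One of the alternatives holds for $\Omega(t^4)$ chosen vertices. In case (i), there are $t$ large components isomorphic to a single graph $J$ with at most $9^{20}$ vertices, and we reduce from \textsc{$J$-Factor} by Lemma~\ref{lem:delete}. In case (ii) we apply Lemma~\ref{lem:sites}. In case (iii) we delete the vertices of degree at least $3$ and apply Lemmas~\ref{lem:two} and~\ref{lem:delete}.
\end{proof}

\subsection{Polynomially Bounded Degree}

\begin{lemma}\label{lem:low}
Let $D\ge9$. If $H$ has maximum degree less than $D$ and its large components have at least $t^4D^{12}$ vertices in total, then $H$ is $t$-hard.
\end{lemma}

\begin{proof}
Let $U$ be the set of all vertices of degree at least $9$. It is clustered, as no other set competes with it for the interval $[9,n]$.

Suppose that $|U|<t^2D^{10}$. Each small component created by deleting $U$ has a neighbour in $U$. So the large components of $H-U$ still have at least $t^4D^{12}-3D|U|\ge t^4$ vertices, and we apply Lemmas~\ref{lem:eight} and~\ref{lem:delete}.

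Otherwise, choose $t^2D^3$ vertices of $U$ at pairwise distance at least $7$, and let $v$ be one of them.

If two other vertices of $U$ lie within distance $2$ of $v$, let $Q$ be the union of shortest paths from $v$ to them, and take these two vertices and $v$ as terminals. Since $|Q|\le5$, each terminal has at most four neighbours in $Q$ and at least five outside. So $Q$ is a site.

If not, let $P$ be a shortest path from $v$ to the only other vertex of $U$ within distance $2$, or let $P=\{v\}$ if there is none. Any three neighbours of $v$ outside $P$ are the feet of a $U$-tripod with body $P$.

In either case the structure lies within distance $2$ of $v$. Half of the chosen vertices fall under the same case, so Lemma~\ref{lem:sites} or Lemma~\ref{lem:tripods} applies.
\end{proof}

\section{Patterns with Many Types}\label{sec:types}

In this section, $S$ is the set of all vertices of $H$ of degree at least $D$, for some $D$, and $s=|S|\ge1$. Types refer to $S$. The \emph{distance} between two types is the size of their symmetric difference, and the \emph{box} spanned by $A,B\subseteq S$ is
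\[
[A,B]=\{Y:A\cap B\subseteq Y\subseteq A\cup B\}.
\]

Both of our reductions have the following form. We remove from $H$ some components of $H-S$ with at most two vertices, and we require that everything else is used. We add \emph{new} vertices, which are adjacent only to $S$ and to each other. By (P2), we require that $S$ is the set of vertices of degree at least $D$ in the copy. Each new vertex is given a box $[A,B]$. This means that its neighbourhood within $S$ is $A\cup B$, and that it must use its edges to $A\cap B$ if it is used. Its type in the copy then lies in $[A,B]$.

Let $f$ be the function that counts the isolated vertices of $H-S$ of each type and the two-vertex components of each edge type. An isomorphism from $H$ to a surviving copy $F$ restricts to a permutation $\pi$ of $S$. The corresponding function of $F$ is therefore the translate $\pi f$. It may differ from $f$, but there are at most $s!\le2^{s^2}$ translates, and this will be enough to control them.

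\subsection{Many Edge Types}

\begin{lemma}\label{lem:edgetypes}
If $e(S)\ge(st)^6$, then $H$ is $t$-hard.
\end{lemma}

\begin{proof}
Put $m=(s^2+1)t$. We first select $m$ disjoint \emph{pairs} of edge types, each written as $\{A_1,B_1\},\{A_2,B_2\}$. Regard the edge types as the edges, possibly loops, of a graph on the subsets of $S$. This graph has a matching or a star with $2ms+2$ edges.

\emph{The star case.} Let $B$ be the centre. There are $2m$ edges $\{A,B\}$ in which $A$ has the same positive distance from $B$. Pair them arbitrarily, and name their ends such that $B_1=A_2=B$. The box $[A_1,A_2]$ of a pair contains no other type at that distance from $B$.

\emph{The matching case.} For $\rho=1,\dots,s$ in turn, we maintain that types belonging to different remaining edges have distance at least $\rho$. Choose a maximal collection of disjoint pairs of edges whose ends can be named such that $A_1$ and $A_2$ have distance exactly $\rho$. Stop if it has at least $m$ pairs, and otherwise discard its edges. We must stop at some point, since otherwise two edges would remain whose types have distance more than $s$. Every member of $[A_1,A_2]$ other than $A_2$ is at distance less than $\rho$ from $A_1$. So this box contains no type belonging to another pair.

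Split the $m$ pairs into $s^2+1$ \emph{groups} of $t$ pairs. For a permutation $\pi$ of $S$, let $\Lambda_\pi$ be the set of groups containing an edge type on which $\pi f$ is smaller than $f$. Since $2^{s^2+1}-1>s!$, we can fix a non-empty set $\Lambda$ of groups that differs from every $\Lambda_\pi$.

Let $\Phi$ be an instance of \textsc{$(2,1)$-SAT} with at most $t$ variables and no empty clause. We carry out the following construction separately for each group in $\Lambda$. For a clause with $\ell$ literals, add $\ell-1$ new vertices, its \emph{ports}. They have the box $[B,B]$ in the star case and $[\emptyset,S]$ in the matching case. Assign to each variable its own pair $\{A_1,B_1\},\{A_2,B_2\}$ from the group, and remove one component of each of these two edge types. For this variable, add
\begin{itemize}
\item a vertex $x$ with box $[A_1,A_2]$, joined to the ports of the clause of its first positive occurrence,
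\item a vertex $y$ with box $[B_2,B_2]$, joined to the ports of the clause of its second positive occurrence,
\item a vertex $w$ with box $[A_1,A_1]$, joined to the ports of the clause of its negative occurrence, and
\item a vertex $z$ with box $[B_2,B_2]$, joined to $x$.
\end{itemize}

Suppose that $\Phi$ is satisfiable. For a true variable, place the component of type $\{A_1,B_1\}$ on $w$ and a port, and the component of type $\{A_2,B_2\}$ on $x$ and $z$. For a false variable, place the first on $x$ and a port, and the second on a port and $y$. Only false literals need ports, so there are enough of them, and we obtain a surviving copy.

Conversely, let $F$ be a surviving copy, with permutation $\pi$. Components were removed only for groups in $\Lambda$, so $\Lambda_\pi\subseteq\Lambda$. Hence there is a group in $\Lambda\setminus\Lambda_\pi$. For each variable in this group, $F-S$ has components $e_1$ and $e_2$ on new vertices, of edge types $\{A_1,B_1\}$ and $\{A_2,B_2\}$ respectively.

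We claim that $e_1$ joins $x$ or $w$ to a port, and that $e_2$ contains $x$ or $y$. In the matching case, this holds because ports are pairwise non-adjacent, the vertices of other variables cannot take a type of this pair, and the two edge types share no type. In the star case, $A_1$ is available only to $x$ and $w$, while $B_2$ is available only to $y$ and $z$, and $z$ cannot take the type $B_1=B$. In both cases we also use that $x$ is the only new neighbour of $z$.

Set the variable to true if $e_1$ contains $w$. Its negative occurrence then occupies a port. Otherwise $e_1$ joins $x$ to a port, so $e_2$ joins $y$ to a port, and both positive occurrences occupy ports. Thus all false literals occupy distinct ports of their clauses, and every clause has a true literal.
\end{proof}

\subsection{Many Repeated Types}

Repeated types are harmless for decision, as Section~\ref{sec:alg} shows. We now prove that they make the parity problem hard.

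An \emph{assignment instance} has a set of \emph{rows}, each with a demand in $\{0,1,2\}$, and a set of \emph{columns}, each with a non-empty list of rows. A solution assigns each column to a row in its list such that every row receives exactly as many columns as it demands. The instance is \emph{bipartite} if the rows fall into two sides and each list consists of one row from each side.

\begin{lemma}\label{lem:assign}
From a 3-CNF formula one can compute, in polynomial time, a bipartite assignment instance whose number of solutions has the same parity as the number of satisfying assignments.
\end{lemma}

\begin{proof}
There is a parsimonious reduction to \textsc{Exact Cover by 3-Sets}~\cite{HMRS98}, so we start from an instance of that problem. Treat the columns as commuting variables over $\mathbb F_2$ whose squares are zero. Associate with a row of demand $d$ the $d$-th elementary symmetric polynomial of the columns that list it. The parity of the number of solutions is the coefficient of the product of all columns in the product of all rows.

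For distinct columns $a,b,c,d$, we can simulate a factor $ab+cd$ as follows. Put
\[
\ell_1=a+c+d,\qquad \ell_2=b+c+d,\qquad \ell_3=c,\qquad \ell_4=d .
\]
Add four columns $g_1,\dots,g_4$, a row of demand $2$ on them, and the four rows $g_i+\ell_i$ of demand $1$. The coefficient of $g_1g_2g_3g_4$ in the product of these five rows is $\sum_{i<j}\ell_i\ell_j=ab+cd$.

Take one column for each element of the universe. For each set $\{a_1,a_2,a_3\}$, add six columns $p_1,p_2,p_3,c_1,c_2,c_3$ and the three factors $p_ia_i+p_{i+1}c_i$, with indices modulo $3$. The coefficient of $p_1p_2p_3$ in their product is $a_1a_2a_3+c_1c_2c_3$. For each element, add a row of demand $1$ on the columns $c_i$ that correspond to its occurrences. The sets contributing $a_1a_2a_3$ must form an exact cover, and each of the last rows is then left with exactly one available column. So the parity is that of the number of exact covers.

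It remains to make the instance bipartite, which we do without changing the number of solutions. If a list has more than three rows, write it as $L_1\,\dot\cup\,L_2$ with $|L_1|=2$. Replace its column by two columns with lists $L_1\cup\{r\}$ and $L_2\cup\{r\}$, where $r$ is a fresh row of demand $1$. Repeat this until all lists have at most three rows. Finally, replace each column with list $\{r_1,\dots,r_k\}$ by a fresh row $r$ of demand $k-1$ and $k$ columns with lists $\{r_i,r\}$.
\end{proof}

\begin{lemma}\label{lem:repeated}
Suppose that $r(S)\ge(st)^6$. Given advice depending only on $H$ and $t$, every bipartite assignment instance of size at most $t$ can be turned, in time $(nt)^{O(1)}$, into an instance of $\PSub(\{H\})$ with the same number of solutions.
\end{lemma}

\begin{proof}
In this proof, $f$ and its translates are restricted to the types of isolated vertices.

\emph{Step 1: singling out $f$.} Start with the set of all translates of $f$. As long as it has two members, choose a type on which they do not all agree, and keep those members that take a least frequent value on it. The set shrinks by at least half each time. So some translate is distinguished from all others by its values on at most $s^2$ types. By symmetry, the same is true of $f$ itself, for some set $\calT$ of at most $s^2$ types.

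View types as strings in $\{0,1\}^s$, and classify the types outside $\calT$ by their shortest prefix that is not a prefix of a member of $\calT$. This partitions them into at most $s^3$ boxes. One of these boxes, $K$, contains $m\ge((st)^6-s^2)/s^3$ repeated types.

\emph{Step 2: choosing the rows.} Some $h\in S$ belongs to at least $(m-1)/s$ of these types and is missing from at least $(m-1)/s$ of them. Otherwise, discarding the minority for each $h$ would leave two distinct types that agree everywhere. Let $\calA_0$ be the family of the types containing $h$, and $\calB_0$ the family of the others. Both have at least $t(2t^2s+1)$ members.

Choose functions $a,b\colon S\to[2t^2]$ independently and uniformly at random, and extend them to types by summation. Depending only on $b$, choose $\calA\subseteq\calA_0$ of size $t$ on which $b$ is constant. Depending only on $a$, choose $\calB\subseteq\calB_0$ of size $t$ on which $a$ is constant. Two distinct types collide under $a$ with probability at most $1/(2t^2)$, so $a$ is injective on $\calA$ with probability at least $3/4$. The same holds for $b$ on $\calB$. Fix a choice for which both are injective.

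\emph{Step 3: the host.} Identify the rows on the two sides with distinct members of $\calA$ and of $\calB$ respectively. For each row, remove as many isolated vertices of that type as the row demands. This is possible because the type is repeated. For each column, add a new vertex with box $K$, and require that it is used. There are no edges between new vertices.

Since $K$ is disjoint from $\calT$, the translate $\pi f$ of a surviving copy agrees with $f$ on $\calT$, and hence equals $f$. So the surviving copies correspond bijectively to the ways of distributing the removed types among the new vertices.

It remains to enforce the lists. For a column with list $\{A,B\}$, where $A\in\calA$ and $B\in\calB$, define
\[
\operatorname{cost}(Y)=
\begin{cases}
(a(Y)-a(A))^2&\text{if }Y\in\calA,\\
(b(Y)-b(B))^2&\text{if }Y\in\calB.
\end{cases}
\]
This vanishes exactly for $Y\in\{A,B\}$. Put $g(Y)=a(Y)^2$ on $\calA$ and $g(Y)=b(Y)^2$ on $\calB$. Since $b$ is constant on $\calA$ and $a$ is constant on $\calB$, there are integers $c_0,c_1$ such that
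\[
\operatorname{cost}(Y)=g(Y)-2a(A)\,a(Y)-2b(B)\,b(Y)+c_0+c_1[h\in Y]
\]
for all $Y\in\calA\cup\calB$. Apart from $g(Y)$, the right-hand side is affine in the edges that the new vertex uses. The sum of $g$ over the types of all new vertices is the same for all surviving copies. So the total cost of all columns is a penalty, and it vanishes exactly on the solutions.
\end{proof}

\section{The Classification Theorem}\label{sec:collect}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
All our source problems are NP-complete. Moreover, by the Valiant--Vazirani theorem~\cite{VV86} and Lemma~\ref{lem:assign}, satisfiability reduces in randomised polynomial time to counting the solutions of bipartite assignment instances modulo $2$. After error reduction, the random bits can be fixed in the circuit. We may replace $t$ by a fixed power of $t$ and enlarge $c$ accordingly. It therefore suffices to show that $H$ is $t$-hard or, in the parity case, that $H$ is $t$-hard or Lemma~\ref{lem:repeated} applies.

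For the parity case, note that $\WSub(\{H\})$ reduces to $\PSub(\{H\})$. Multiply all weights by a large polynomial factor and add small random weights to the vertices and edges. By the Isolation Lemma~\cite{MVV87}, the cheapest copy, if there is one, is then unique with probability at least $1/2$. We detect it by querying all budgets.

Let $T=t^{37}$ and $D=2T^3$, and let $S$ be the set of vertices of degree at least $D$.
\begin{itemize}
\item If $|S|\ge T\log n$, then $H$ is $t$-hard by Lemma~\ref{lem:high}.
\item If the large components of $H-S$ have at least $t^4D^{12}$ vertices, then $H$ is $t$-hard by Lemmas~\ref{lem:low} and~\ref{lem:delete}.
\item Otherwise, $S$ and these components form a splitting set $S'$ of size $(t\log n)^{O(1)}$. The other components of $H-S$ have no neighbours in $S'\setminus S$, so $e(S')=e(S)$ and $r(S')=r(S)$. For sufficiently large $c$, the bound $\mu(H)\ge(t\log n)^c$ therefore implies $S\ne\emptyset$ and $e(S)\ge(|S|t)^6$, and Lemma~\ref{lem:edgetypes} applies. The bound $\mup(H)\ge(t\log n)^c$ implies $S\ne\emptyset$ and $\max(e(S),r(S))\ge(|S|t)^6$, so Lemma~\ref{lem:edgetypes} or Lemma~\ref{lem:repeated} applies.
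\end{itemize}
Since $t\le\mup(H)\le n$, the resulting circuits have size $n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\nu$ for $\mu$ in the decision case and for $\mup$ in the parity case. By Theorem~\ref{thm:alg}, the instances of length $N$ with $\nu(H)\le k$ have circuits of size $N^{O(k^2+1)}$.

\emph{NP-hardness.} Suppose that $\nu$ is polynomially large, with exponent $\varepsilon$. For large $t$, put $m=\lceil t^{2c/\varepsilon}\rceil$. Some $H\in\calH$ has at most $m$ vertices and satisfies $\nu(H)\ge t^{2c}\ge(t\log m)^c$. So Theorem~\ref{thm:hard} yields a reduction of size polynomial in $t$.

Conversely, suppose that formulas of length $t$ have a reduction of size $t^a$, and that $\nu$ is not polynomially large. For every $\varepsilon>0$ there are then infinitely many $m$ such that all $H\in\calH$ with at most $m$ vertices satisfy $\nu(H)<m^\varepsilon$. For $t=\lfloor m^{1/a}\rfloor$ we obtain circuits for satisfiability of size $m^{O(m^{2\varepsilon})}$. This contradicts Hypothesis~\ref{hyp} when $2a\varepsilon<\delta$.

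\emph{Quasi-polynomial time.} If $\nu$ is polylogarithmic, apply Theorem~\ref{thm:alg}. Otherwise, for every $b$, infinitely many $H\in\calH$ satisfy $\nu(H)\ge(\log n)^{c(b+1)}$. Put $t=\lfloor(\log n)^b\rfloor$. By Theorem~\ref{thm:hard}, a quasi-polynomial algorithm would give circuits of size $2^{(\log n)^a}$ for formulas of length $t$, where $a$ does not depend on $b$. This contradicts Hypothesis~\ref{hyp} when $b>a/\delta$.
\end{proof}

\section{Conclusion and Open Questions}

For weighted hosts, we have determined which pattern classes make finding a subgraph NP-hard, and which make counting subgraphs modulo $2$ NP-hard. For decision there are two sources of hardness: a large matching-split number, and many different ways of attaching the matching edges to the splitting set. For parity there is exactly one more, namely many pairs of twins with different neighbourhoods.

The main question left open is whether the weights can be removed. Theorem~\ref{thm:alg} applies to unweighted hosts. Hence, under Hypothesis~\ref{hyp}, $\Sub(\calH)$ can only be NP-hard if $\mu$ is polynomially large in $\calH$. We propose the converse as the quantitative form of the conjecture of Jansen and Marx.

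A second question concerns the parity problem. Our reductions for repeated types preserve the parity of the number of solutions, whereas the others preserve only their existence. Is $\PSub(\calH)$ hard for $\oplus\mathrm P$ whenever $\mup$ is polynomially large in $\calH$?

\begin{thebibliography}{99}

\bibitem{ALW14} A.~Abboud, K.~Lewi and R.~Williams. Losing weight by gaining edges. In \emph{Proc.\ ESA}, 2014.

\bibitem{AYZ95} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J.\ ACM}, 42(4), 1995.

\bibitem{BT98} B.~Bollob\'as and A.~Thomason. Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs. \emph{European J.\ Combin.}, 19(8), 1998.

\bibitem{Cla26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

\bibitem{Cur24} R.~Curticapean. Count on CFI graphs for \#P-hardness. In \emph{Proc.\ SODA}, 2024.

\bibitem{CDH21} R.~Curticapean, H.~Dell and T.~Husfeldt. Modular counting of subgraphs: Matchings, matching-splittable graphs, and paths. In \emph{Proc.\ ESA}, 2021. arXiv:2107.00629.

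\bibitem{CM14} R.~Curticapean and D.~Marx. Complexity of counting subgraphs: Only the boundedness of the vertex-cover number counts. In \emph{Proc.\ FOCS}, 2014. arXiv:1407.2929.

\bibitem{GJ79} M.~R.~Garey and D.~S.~Johnson. \emph{Computers and Intractability}. W.~H.~Freeman, 1979.

\bibitem{GR23} L.~A.~Goldberg and M.~Roth. Parameterised and fine-grained subgraph counting, modulo $2$. arXiv:2301.01696. Extended abstract in \emph{Proc.\ ICALP}, 2023.

\bibitem{HMRS98} H.~B.~Hunt III, M.~V.~Marathe, V.~Radhakrishnan and R.~E.~Stearns. The complexity of planar counting problems. \emph{SIAM J.\ Comput.}, 27(4), 1998.

\bibitem{JM15} B.~M.~P.~Jansen and D.~Marx. Characterizing the easy-to-find subgraphs from the viewpoint of polynomial-time algorithms, kernels, and Turing kernels. In \emph{Proc.\ SODA}, 2015.

\bibitem{KH83} D.~G.~Kirkpatrick and P.~Hell. On the complexity of general graph factor problems. \emph{SIAM J.\ Comput.}, 12(3), 1983.

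\bibitem{SH26} MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{MVV87} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7(1), 1987.

\bibitem{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{PY82} C.~H.~Papadimitriou and M.~Yannakakis. The complexity of restricted spanning tree problems. \emph{J.\ ACM}, 29(2), 1982.

\bibitem{VV86} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret.\ Comput.\ Sci.}, 47, 1986.

\end{thebibliography}

\end{document}
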